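# Agreeing behind a one-time pad: new bounds on the complexity of Aumann agreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaronson showed that two Bayesians with a common prior can agree within ε, with probability 1−δ, after exchanging O(1/(δε²)) bits. He asked whether this is tight, and conjectured that agreeing in every state requires linear communication. We show that the bound is not tight and prove the conjecture. Our main theorem reduces the dependence on 1/ε from quadratic to polylogarithmic whenever the signals have bounded dependence. It adapts the use of one-time pads in multi-channel Bayesian persuasion. For arbitrary priors, we reduce the dependence on 1/δ from linear to polylogarithmic.

## 1. The problem and the results

Alice sees $x$ and Bob sees $y$, where $(x,y)$ is drawn from a common prior $\mu$ on a finite set $X\times Y$. They estimate a function $f:X\times Y\to[0,1]$. After a conversation with transcript $\Pi$, their expectations are
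$$E_A=\mathbb E[f\mid x,\Pi],\qquad E_B=\mathbb E[f\mid y,\Pi].$$
They **$(\varepsilon,\delta)$-agree** if $\Pr[|E_A-E_B|>\varepsilon]\le\delta$. The protocol may depend on $\mu$ and $f$. Its cost is the worst-case number of bits sent.

### Previous results

Aumann [2] proved that commonly known expectations are equal. Geanakoplos and Polemarchakis [11] showed that repeatedly announcing expectations eventually produces agreement. Aaronson [1] proved the quantitative bounds:

- $O(1/(\delta\varepsilon^2))$ bits always suffice.
- $\Omega(\log(1/\varepsilon))$ bits are necessary for $\delta\le1/2$, even with independent signals.

He also gave examples on which announcing expectations takes nearly $1/\varepsilon^2$ messages, and an "attenuated" protocol that is faster on those examples. He asked whether $1/(\delta\varepsilon^2)$ is tight [1, §1.1]. He conjectured that $(\varepsilon,0)$-agreement on $n$-bit signals can require $\Omega(n)$ bits under every protocol [1, §3].

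Later work studies the accuracy of agreement [9, 13], computationally bounded agents [7], many agents and tasks [14], and agreement on actions [5]. To my knowledge, the two-agent bounds above have not been improved, even for independent signals, and the conjecture has remained open.

### New results

Let $0<\varepsilon,\delta<1$.

**Theorem 1.** Suppose $\mu(x,y)\le R\,p_0(x)q_0(y)$ for some distributions $p_0,q_0$. For every $f$, a deterministic protocol achieves $(\varepsilon,\delta)$-agreement with
$$\big(\log(2R/\varepsilon)+1/\delta\big)^{O(1)}\ \text{bits}.$$

Independent signals have $R=1$. With Aaronson's lower bound, their worst-case complexity at $\delta=1/2$ is therefore $(\log(1/\varepsilon))^{\Theta(1)}$.

Signals that are conditionally independent given an $m$-valued state have $R\le m$, because $\sum_i\pi_i\,p_i\times q_i\le(\sum_i\pi_ip_i)\times(\sum_iq_i)$.

**Theorem 2.** For every $\mu$ and $f$, a deterministic protocol achieves $(\varepsilon,\delta)$-agreement with $O(\varepsilon^{-2}\log^2(2/\delta))$ bits.

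**Theorem 3 (Aaronson's conjecture).** For every $n$ there are a full-support product prior on $n$-bit signals and a Boolean $f$ for which $(\varepsilon,0)$-agreement requires at least $n-1$ bits for all $\varepsilon<1/2$. This also holds for randomized protocols.

**What remains open.** For priors of unbounded dependence and constant $\delta$, I do not close the gap between $\log(1/\varepsilon)$ and $1/\varepsilon^2$. Theorem 1 shows that any polynomial lower bound needs $\log R\ge\varepsilon^{-\Omega(1)}$. The exponent in Theorem 1 is very large, and no computational efficiency is claimed.

### The idea

Babichenko, Talgam-Cohen, Xu and Zabarnyi [3] add random keys modulo 1 to a signal, so that it can be shown to an observer without moving his beliefs. Galperti and Perego [10] independently used secret sharing for the same purpose.

We need the same effect, because agreement is slow when each announcement moves the listener in a way the speaker cannot predict. Here there is no designer to hand out keys, so we create the pad inside Alice's own expectation.

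1. Bob leaves Alice slightly unsure whether he is one of several decoys. Random weights on the decoys add a pseudorandom function of $x$ to her expectation.
2. This pad makes the fine digits of her expectation irrelevant to Bob. He states in advance how he would react to the coarse digits.
3. Alice announces her padded expectation modulo 1. Bob's expectation is now close to a public number.
4. Bob reweights the decoys. This moves Alice to that number and does not move him.

Section 3 shows that either suitable decoys exist or the scale of disagreement can be reduced cheaply. Sections 4 and 5 carry out the four steps, and Section 6 completes Theorem 1. Section 7 proves Theorems 2 and 3 by separate elementary arguments.

The proofs also borrow simulated transcripts from [8], the collision argument of the leftover hash lemma [12], and indistinguishability against low-degree tests from [6]. Variance increments and the use of noise to speed up agreement appear in [1].

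## 2. Setup

Let $\ell$ be a sufficiently large integer. "Poly" means $\ell^{O(1)}$, and all implied constants are absolute. Put
$$d=\ell^{2000},\qquad \gamma=1/d.$$
We allow private coins until the end of Section 6.

The probability of a transcript given $(x,y)$ has the form $\alpha(x)\beta(y)$. So if a protocol is run on independent inputs, the posterior is always a product $p\times q$. We call this the **reference experiment** and call $(p,q)$ the **state**. If the true prior has density $\rho$ relative to the initial product, the true posterior is proportional to $\rho(x,y)p(x)q(y)$.

In Sections 2–5 we fix $\rho:X\times Y\to[0,2^\ell]$, and **all probabilities refer to the reference experiment**. The case $\rho\equiv1$ contains the main ideas.

For a function $H$ on $X\times Y$, write $H(x,q)=\sum_yq(y)H(x,y)$, and similarly $H(p,y)$ and $H(p,q)$. Set $F_v=\rho\cdot(f-v)$. The true expectations satisfy
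$$E_A-v=\frac{F_v(x,q)}{\rho(x,q)},\qquad E_B-v=\frac{F_v(p,y)}{\rho(p,y)}.\tag{1}$$

A *$k$-bit message* of Bob is a function $M(y)$ with at most $2^k$ values. Write $q_M$ for the resulting posterior, and define Bob's influence by
$$B_k(p,q;v)=\max_M\ \mathbb E_{x,M}|F_v(x,q_M)|.$$
Define Alice's influence $A_k$ symmetrically. By Jensen's inequality, refining a message cannot decrease this expectation. Writing $p|S$ for $p$ conditioned on $S$, we also have
$$B_k(p|S,q;v)\le B_k(p,q;v)/p(S).\tag{2}$$

A state is:

- **flat** if $\mathbb E|\rho(x,q_M)-1|\le\gamma$ for every $d$-bit message of Bob, and symmetrically for Alice;
- **good** if, for some number $b$, both $E_A$ and $E_B$ are defined and within $2^{-\ell}$ of $b$ with probability at least $1-1/\ell$;
- **terminal** if it is good or is not flat.

**Proposition 4.** From every state, some poly-bit protocol ends in a terminal state with probability at least $1/\mathrm{poly}$.

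We may use public coins to prove this, since they can be fixed afterwards.

### Tracks

Bob can conduct $m$ conversations, or *tracks*, as follows. He picks a secret uniform index $i\in[m]$. Each track $j$ has a public distribution $q_j$, initially $q$. On track $i$ he sends messages using his real input. On any other track $j$ he samples the message from the law it would have for $y\sim q_j$. In both cases $q_j$ is updated by Bayes' rule as though the message were real.

By induction on the messages, $i$ stays uniform given the transcript, and $y\sim q_i$ given the transcript and $i$. In particular, every track evolves as if it were real.

At the end, for any public probability vector $(c_j)$, Bob says "accept" with probability $c_i$. He accepts with probability $1/m$, and the posterior is then $\sum_jc_jq_j$. We call this **selecting** that mixture. Alice can do the same.

## 3. Reducing the scale of disagreement

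**Lemma 5 (localization).** Let $(p,q)$ be flat, $v\in[0,1]$, $s\ge2^{-3\ell}$, and $B_d(p,q;v)\le s$. Let $k,L\le\ell^{200}$ be positive integers. There is a $d$-bit message of Bob, followed by a deterministic reply with at most $17L^3$ values, such that with probability at least $1-1/L$ the new state satisfies
$$B_k(p',q';v')\le s/L$$
for some $v'\in[0,1]$ with $|v'-v|\le2Ls$.

*Proof.* Put $n=16L^3$, $h=s/(4L^2)$ and $T=400L^4\ell$. Start with the trivial message $M_0$, and write $Z_t=F_v(x,q_{M_t})$. Obtain $M_{t+1}$ by splitting each cell of $M_t$ into at most $2^{nk}$ parts so as to maximize $e_t=\mathbb E|Z_{t+1}-Z_t|$. Since $Tnk\le d$, the martingale $Z_t$ satisfies $\mathbb E|Z_t|\le s$ for $t\le T$.

Let $\Phi(z)=(|z|+s)\ln(1+|z|/s)-|z|$. Then $\Phi''(z)=1/(s+|z|)$, and $0\le\Phi(z)\le4\ell|z|$ for $|z|\le2^\ell$. Taylor's theorem and Cauchy–Schwarz give
$$\mathbb E\Phi(Z_{t+1})-\mathbb E\Phi(Z_t)\ge\mathbb E\frac{(Z_{t+1}-Z_t)^2}{2(s+|Z_t|+|Z_{t+1}|)}\ge\frac{e_t^2}{6s}.$$
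Thus $\sum_{t<T}e_t^2\le24\ell s^2$, and some $t<T$ has $e_t\le h$.

Bob sends this $M_t$. Divide $[-2Ls,2Ls]$ into $n$ intervals of length $h$. Alice names the interval containing $Z_t$, or says "outside". The latter has probability at most $1/(2L)$.

Let $m$ be the midpoint of her interval. For each cell and interval, choose a message attaining $B_k(p',q';v+m)$. Within each cell, take the common refinement of these $n$ messages. The result $M'$ is a candidate for $M_{t+1}$. Moreover,
$$F_{v+m}(x,q_{M'})=\big(F_v(x,q_{M'})-Z_t\big)+(Z_t-m)-m\big(\rho(x,q_{M'})-1\big).$$
Consequently,
$$\mathbb E\big[B_k(p',q';v+m)\,\mathbf 1_{\text{inside}}\big]\le h+h/2+2Ls\gamma\le2h.$$
By Markov's inequality, the probability of being inside with influence above $s/L$ is at most $1/(2L)$.

Let $v'$ be the point of $[0,1]$ nearest to $v+m$. This replacement cannot increase the influence, since $f$ takes values in $[0,1]$. ∎

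The next definition describes states in which Bob can move Alice far more than a short message of hers can move him.

**Definition.** A state is **lopsided** if, possibly after exchanging the players, there are $v\in[0,1]$, $s\ge2^{-3\ell}$ and a $d$-bit message $M$ such that:

- **(a)** every $x$ in the support of $p$ has $s\le\mathbb E_M|F_v(x,q_M)|\le16s$ and $|F_v(x,q)|\le s/\ell^3$;
- **(b)** $B_d(p,q;v)\le8s$;
- **(c)** every $S$ with $p(S)\ge2^{-30\ell}$ has $\mathbb E_y|F_v(p|S,y)|\le s/\ell^3$.

**Lemma 6 (transfer).** Suppose $A_{40\ell}(p,q;v)\le t$, where $v\in[0,1]$ and $t\ge2^{-3\ell}$. Alice has a $40\ell$-bit message after which, except with probability $2/\ell^2$, the state is lopsided or satisfies $B_d(p',q;v)\le\ell^6t$. The same holds with the players exchanged.

*Proof.* Call $S$ *large* if $p(S)\ge2^{1-40\ell}$. Call a large set *deviant* if $\mathbb E_y|F_v(p|S,y)|>\ell^2t$. Choose a maximal family of disjoint large sets, each of which is deviant or makes $(p|S,q)$ lopsided. Let $W$ be the remainder. Alice names her part.

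The deviant parts have total mass at most $\ell^{-2}$, by the hypothesis. Write $\beta(S)=B_d(p|S,q;v)$. It remains to rule out that $p(W)>\ell^{-2}$ and $\beta(W)>\ell^6t$ both hold.

Suppose they do. Choose $S\subseteq W$ maximizing $p(S)\beta(S)^2$, and put $\beta=\beta(S)$. Then $\beta\ge\beta(W)$. Since $\beta\le2^\ell$, we also have $p(S)\ge2^{-8\ell}$.

Let $M$ attain $\beta$, and write $a(x)=\mathbb E_M|F_v(x,q_M)|$. Let $S_1=\{x\in S:a(x)\ge\beta/2\}$, with relative mass $m$ in $S$. Then $m\beta(S_1)\ge\beta/2$, while the choice of $S$ gives $m\beta(S_1)^2\le\beta^2$. Hence $m\ge1/4$.

Remove from $S_1$ the points with $a(x)>8\beta$. Their mass is at most $p(S)/8$. Also remove the points with $F_v(x,q)>\ell^2t$ and those with $F_v(x,q)<-\ell^2t$. Neither of these two sets is large, because $W$ contains no deviant set.

The remaining set $S_2$ has mass at least $p(S)/16$. We check that $(p|S_2,q)$ is lopsided with $s=\beta/2$.

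- Condition (a) holds because $\ell^2t\le s/\ell^3$.
- The choice of $S$ gives $\beta(S_2)\le4\beta$, which is (b).
- Every subset of $S_2$ of relative mass at least $2^{-30\ell}$ is large and not deviant, which gives (c).

This contradicts the maximality of the family. ∎

**Lemma 7.** From every state, a poly-bit protocol reaches a terminal or lopsided state with probability at least $1/2$.

*Proof.* Stop as soon as such a state is reached. A flat initial state has $B_d(p,q;0)\le2$.

Suppose $B_d\le s$ for some centre $v$, with $s>2^{-2\ell}$. Perform three steps:

1. Lemma 5 with $L=\ell^{13}$ gives $B_{40\ell}\le s/\ell^{13}$ for a new centre.
2. Lemma 6 for Bob gives $A_d\le s/\ell^7$.
3. Lemma 6 for Alice gives $B_d\le s/\ell$.

This phase fails with probability at most $5/\ell^2$. After at most $2\ell$ successful phases, $B_d\le2^{-2\ell}$.

The trivial message then shows $\mathbb E|F_v(x,q)|\le2^{-2\ell}$. The message giving the sign of $F_v(p,y)$ shows $\mathbb E|F_v(p,y)|\le2^{-2\ell}$. If the state is flat, (1) and Markov's inequality show that it is good. ∎

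## 4. Building the decoys

It remains to prove Proposition 4 for a flat lopsided state. Fix its $v,s,M$. Flatness gives $s\le2$. Put
$$r=s/20,\qquad J=\ell^3,\qquad g=1/(8\ell^4),\qquad\theta=\ell^{-2}.$$

Bob uses a main track and $J+2$ decoy tracks, labelled $+,-,1,\dots,J$. Alice will use two tracks. If a pair of their tracks ever forms a non-flat state, they select that pair, which succeeds with probability at least $1/(2J+6)$. We may therefore assume that all such pairs are flat.

**Lemma 8 (sampling).** Suppose $|Z|\le2^{\ell+1}$, $\mathbb E|Z|\le34s$ and $\mathbb E\max(Z,0)\ge2r$. Choose $n$ uniformly from $\{1,2,4,\dots,2^{4\ell}\}$. The mean of $n$ independent copies of $Z$ is at least $r$ with probability $\Omega(1/\ell)$.

*Proof.* Put $a=34s$, and let $\pi_n$ be the probability for a fixed $n$. For $n\ge2$, consider the event that the $i$-th copy exceeds $4an$ and the absolute values of the others sum to at most $2an$. These events are disjoint over $i$, and each makes the mean at least $r$. Markov's inequality gives $\pi_n\ge\frac n2\Pr[Z>4an]$.

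Summing over the allowed powers of two, we have pointwise
$$\max(Z,0)\le r+8a\,\mathbf 1[Z\ge r]+\sum_{n\ge2}8an\,\mathbf 1[Z>4an].$$
Taking expectations yields $\sum_n\pi_n\ge r/(16a)=\Omega(1)$. ∎

**Making the message uniform.** Lay out the values of $M$ as intervals in $[0,1)$, with lengths equal to their probabilities. Bob privately picks a uniform point in his interval. Let $M'\in\mathbb Z_Q$ index the subinterval of length $1/Q$ containing it, where $Q=2^{d+6\ell}$.

Then $M'$ is uniform, and $q_{M'}=q_M$ except with probability $2^{-6\ell}$. By (a), the variables $Z_x=F_v(x,q_{M'})$ satisfy
$$s/2\le\mathbb E|Z_x|\le17s,\qquad|\mathbb EZ_x|\le s/\ell^3.$$

Call $x,x'$ *far* if $\mathbb E|Z_x-Z_{x'}|\ge s/4$. For each $x$, the points not far from it have mass less than $2^{-30\ell}$. Otherwise, averaging over those points and applying (c) would give $\mathbb E|Z_x|\le s/4+s/\ell^3$.

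Lemma 8 applies to $\pm Z_x$, and to $\pm(Z_x-Z_{x'})$ for far pairs.

**The decoy messages.** Independently on each decoy track, publicly draw $n$ as in Lemma 8 and uniform shifts $t_1,\dots,t_n\in\mathbb Z_Q$. Bob sends $M'+t_I$ for a private uniform $I\in[n]$. The message is uniform and independent of the shifts. So the track's posterior $q_j$ is distributed as the average of $n$ independent copies of $q_{M'}$.

Define
$$G_j(x)=gF_v(x,q_j)/r.$$
Call $x,x'$ **separated** if $G_j(x)-G_j(x')$ is at least $g$ for some $j\in[J]$ and at most $-g$ for another. A far pair is separated except with probability $2e^{-\Omega(\ell^2)}$. Thus, except with probability $2^{1-\ell}$, the unseparated pairs have $p\times p$ mass at most $2^{-29\ell}$.

Let $S$ be the set of $x$ satisfying, for all decoy tracks $j$,
$$G_+(x)\ge g,\quad G_-(x)\le-g,\quad|G_j(x)|\le\tfrac18,\quad|\rho(x,q_j)-1|\le\sqrt\gamma.\tag{3}$$
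Markov's inequality gives $\Pr[|G_j(x)|>1/8]\le340/\ell^4$. By Lemma 8 and independence of the tracks, each $x$ meets the first three conditions with probability $\Omega(\ell^{-2})$. By flatness, the last condition removes mass at most $(J+2)\sqrt\gamma$.

So with probability $\Omega(\ell^{-2})$, both $p(S)\ge\ell^{-3}$ and the bound on unseparated pairs hold. In that case Alice says whether $x\in S$, and they continue if it is.

**The main tracks.** Alice opens two tracks with distribution $\bar p=p|S$ and leaves one untouched. By (b) and (2), $B_d(\bar p,q;v)\le8s\ell^3$. Apply Lemma 5 to her other track and Bob's main track, with $k=\ell^{30}$ and $L=\ell^{175}$.

With probability at least $0.9$, this yields distributions $p_*,q_*$ and a centre $v_*$ such that
$$B_{\ell^{30}}(p_*,q_*;v_*)\le\ell^{-171}r,\qquad|v_*-v|\le\ell^{179}r,\tag{4}$$
$$\mathbb E_{y\sim q_*}|F_v(\bar p,y)|\le\theta r,\tag{5}$$
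$$\Pr_{x,x'\sim p_*}[x,x'\text{ are not separated}]\le2^{-28\ell}.\tag{6}$$
Here (4) is the conclusion of Lemma 5, and (5) follows from (c) by Markov's inequality. For (6), Alice's reply has conditional probability at least $1/(1700L^3)$, except with probability $0.01$. In that case $p_*\le\mathrm{poly}\cdot p$ pointwise.

We have reached (3)–(6) with poly bits and probability $1/\mathrm{poly}$.

## 5. The padded announcement

In this section $x\sim p_*$ and $y\sim q_*$. Write $e(t)=e^{2\pi it}$, and let $\|\cdot\|$ be the maximum norm. Put
$$v_0=(1-\theta)v_*+\theta v,\qquad U=\theta r/g=8\ell^2r\le\ell^2,$$
$$\eta_1=\ell^{-8},\quad D_1=\ell^{14},\quad\eta_2=\ell^{-50},\quad D_2=\ell^{56},\quad\eta_3=\ell^{-171}.$$

Alice's announcement will lie in the torus $\mathbb R^2/\mathbb Z^2$. Using a public uniform shift, partition the torus into square *blocks* of side $\ell^{-45}$. Subdivide them into *cells* of side $1/N$, where $N=4^\ell\ell^{45}$. Let $z(\lambda)$ be the centre of the block containing $\lambda$.

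Let $\varphi$ be the uniform density on $[-\frac1{2N},\frac1{2N}]^2$, and define
$$\varphi_D(\lambda)=\sum_{k\in\mathbb Z^2,\ \|k\|\le D}\hat\varphi(k)\,e(k\cdot\lambda).$$
This function is real, is bounded by $9D^2$, and is $120D^3$-Lipschitz.

### The protocol

**Step 1: two pads.** For $\sigma\in\{+,-\}$ and $j\in[J]$, draw independent public keys $\xi_{\sigma j}$ and $\xi'_{\sigma j}$. Each is the average of $30\ell$ independent uniform variables on $[0,1]$, so each satisfies
$$|\mathbb E\,e(t\xi)|\le2^{-30\ell}\quad\text{for }|t|\ge30\ell.\tag{7}$$
Define the decoy mixtures
$$\tilde q_\sigma=q_\sigma+\sum_{j\in[J]}(\eta_1\xi_{\sigma j}+\eta_2\xi'_{\sigma j})(q_j-q_\sigma).$$
Let $u_2(x)\in\mathbb R^2$ have coordinates $u_2^\sigma(x)=gF_v(x,\tilde q_\sigma)/r$. Define $u_1(x)$ in the same way with $\eta_2$ replaced by $0$. By (3),
$$u_2^+\ge g/2,\quad u_2^-\le-g/2,\quad\|u_2\|\le1/8,\quad\|u_2-u_1\|\le\ell^{-47}.\tag{8}$$

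**Step 2: Bob's advance reaction.** On his main track, Bob sends a table $T$. For $H\in\{\rho,\rho f\}$, it lists to accuracy $2^{-6\ell}$ the numbers
$$H(\bar p,y)\qquad\text{and}\qquad\mathbb E_x\big[H(x,y)\,e(k\cdot u_1(x))\big]\quad(\|k\|\le D_1).$$
This takes $O(D_1^2\ell)\le\ell^{30}$ bits. Let $q_T$ be the posterior. The table depends on $\xi$ but not on $\xi'$, so the second pad is still fresh.

For a block centre $z$, put
$$w_z(x)=\theta+(1-\theta)\varphi_{D_1}(z-u_1(x)),\qquad\hat p_z=(1-\theta)\frac{w_z\,p_*}{\mathbb E_xw_z}+\theta\bar p.$$
Here $\hat p_z$ is a signed measure. Define the public target
$$b(z)=\frac{(\rho f)(\hat p_z,q_T)}{\rho(\hat p_z,q_T)}.$$
If this is undefined or differs from $v_0$ by more than $\theta r/4$, reset $b(z)$ to $v_0$.

**Step 3: the value Alice will encode.** Let $q^\sigma=(1-\theta)q_T+\theta\tilde q_\sigma$. Call $x$ *regular* if
$$|F_{v_*}(x,q_T)|\le\eta_3U/2\quad\text{and}\quad|\rho(x,q_T)-1|\le\sqrt\gamma.$$
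For regular $x$, put $b=b(z(u_1(x)))$ and
$$u_3^\sigma(x)=\big(F_b(x,q^\sigma)+b-v_0\big)/U.\tag{9}$$
For other $x$, put $u_3=u_2$. Expanding (9) gives, for regular $x$,
$$\begin{aligned}U(u_3^\sigma-u_2^\sigma)={}&(1-\theta)\big[F_{v_*}(x,q_T)-(b-v_*)(\rho(x,q_T)-1)\big]\\&-\theta(b-v)\big(\rho(x,\tilde q_\sigma)-1\big).\end{aligned}\tag{10}$$
Both $|b-v_*|$ and $|b-v|$ are at most $2\ell^{179}r$, and $\sqrt\gamma=\ell^{-1000}$. Hence $\|u_3-u_2\|\le\eta_3$ for all $x$.

**Step 4: the announcement.** Define
$$\psi_x(\lambda)=(\varphi_{D_2}-\varphi_{D_1})(\lambda-u_2(x))+(\varphi-\varphi_{D_2})(\lambda-u_3(x)),$$
$$\kappa_x(\lambda)=w_{z(\lambda)}(x)+(1-\theta)\psi_x(\lambda).$$

We check that $\kappa_x$ is a probability density. The function $\psi_x$ has integral zero. For $0<\|k\|\le D_1$, the average of $e(k\cdot z)$ over block centres is zero. Thus $\int\kappa_x=1$.

Moreover, $\kappa_x(\lambda)-\theta-(1-\theta)\varphi(\lambda-u_3)$ equals $1-\theta$ times
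$$\big[\varphi_{D_1}(z(\lambda)-u_1)-\varphi_{D_1}(\lambda-u_2)\big]+\big[\varphi_{D_2}(\lambda-u_2)-\varphi_{D_2}(\lambda-u_3)\big].$$
By the Lipschitz bounds, this has absolute value at most $360\ell^{-3}\le\theta/2$. Therefore
$$\kappa_x(\lambda)\ge\theta/2+(1-\theta)\varphi(\lambda-u_3(x)).\tag{11}$$

On her main track, Alice samples $\lambda\sim\kappa_x$ and sends its cell $\Lambda$. Let $p_\Lambda$ be the posterior, $\hat\lambda\in[-\frac12,\frac12)^2$ the centre of the cell, and $z=z(\lambda)$.

**Step 5: selection.** Choose $t\in[0,1]$ with
$$t\hat\lambda^++(1-t)\hat\lambda^-=(b(z)-v_0)/U,\tag{12}$$
taking $t=0$ if there is no solution. The players select
$$p_{\rm fin}=(1-\theta)p_\Lambda+\theta\bar p,\qquad q_{\rm fin}=tq^++(1-t)q^-.$$
Both accept with probability $1/(2J+6)$, independently of the public history.

### The pads hide the fine digits

**Lemma 9.** For every fixed $y$ and every $H\in\{1,\rho,\rho f\}$,
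$$\mathbb E_{\xi,\xi'}\int\big|\mathbb E_x[H(x,y)\psi_x(\lambda)]\big|^2\,d\lambda\le2^{1-20\ell}.$$

*Proof.* Consider the Fourier coefficients of $\lambda\mapsto\mathbb E_x[H(x,y)\psi_x(\lambda)]$. They vanish for $\|k\|\le D_1$. The others equal $\hat\varphi(k)c_k$, where
$$c_k=\mathbb E_x\big[H(x,y)\,e(-k\cdot u(x))\big].$$
Here $u=u_2$ if $\|k\|\le D_2$, and $u=u_3$ otherwise. Expanding the square gives
$$\mathbb E|c_k|^2\le4^\ell\,\mathbb E_{x,x'}\big|\mathbb E_{\xi,\xi'}\,e\big(k\cdot(u(x')-u(x))\big)\big|.$$

Fix a separated pair, and choose $\sigma$ with $|k_\sigma|=\|k\|$. For some $j\in[J]$, the values of $G_j-G_\sigma$ at $x$ and $x'$ differ by at least $g$.

*Case $D_1<\|k\|\le D_2$.* The phase is affine in $\xi_{\sigma j}$, with slope of magnitude at least $D_1\eta_1g\ge30\ell$.

*Case $\|k\|>D_2$.* Condition on $\xi$. This fixes $T$, the targets and the set of regular points. By (10), $u_3^\sigma$ is affine in $\xi'_{\sigma j}$, and by (3) its slope is within $\eta_2g/4$ of $\eta_2(G_j-G_\sigma)$. The other coordinate does not involve this key. So the phase has slope of magnitude at least $D_2\eta_2g/2\ge30\ell$.

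In both cases (7) applies. Together with (6), it gives $\mathbb E|c_k|^2\le2^{1-26\ell}$. The lemma follows from Parseval's identity, since $\sum_k|\hat\varphi(k)|^2=N^2\le2^{6\ell}$. ∎

We now evaluate the expectations (1) of the final state on the main-track inputs.

### Bob's expectation is close to the target

Let $\operatorname{err}_H(y)$ be the average of $(1-\theta)\mathbb E_x[H(x,y)\psi_x(\lambda)]$ over $\lambda\in\Lambda$. Then
$$N^2\Pr[\Lambda\mid\text{public history}]=\mathbb E_xw_z+\operatorname{err}_1\ge\theta/2,\tag{13}$$
$$H(p_\Lambda,y)=\frac{\mathbb E_x[w_z(x)H(x,y)]+\operatorname{err}_H(y)}{\mathbb E_xw_z+\operatorname{err}_1}.\tag{14}$$

For a uniformly random cell, Lemma 9 bounds the mean square of each error by $2^{1-20\ell}$. By Jensen's inequality, the same holds for the errors averaged over $y\sim q_T$. By (13), the actual law of $\Lambda$ has density at most $9D_1^2+|\operatorname{err}_1|$ relative to the uniform law. So with probability at least $1-\theta$, all these errors have magnitude at most $2^{-7\ell}$.

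On that event $\mathbb E_xw_z\ge\theta/3$, and dropping the errors changes (14) by at most $\mathrm{poly}\cdot2^{-6\ell}$. The table determines $H(\hat p_z,y)$ to the same accuracy. Therefore, for $H\in\{\rho,\rho f\}$,
$$H(p_{\rm fin},y)\text{ and }H(p_{\rm fin},q_T)\text{ are within }2^{-5\ell}\text{ of }H(\hat p_z,q_T).\tag{15}$$

Next, $F_{v_0}(p_{\rm fin},q_T)$ equals
$$(1-\theta)\big[F_{v_*}+(v_*-v_0)(\rho-1)\big](p_\Lambda,q_T)+\theta\big[F_v+(v-v_0)(\rho-1)\big](\bar p,q_T).$$
By (4), (5), flatness and Jensen's inequality,
$$\mathbb E|F_{v_0}(p_{\rm fin},q_T)|\le2\theta^2r,\qquad\mathbb E|\rho(p_{\rm fin},q_T)-1|\le\gamma.$$
So with probability $1-O(\theta)$, we have $\rho(p_{\rm fin},q_T)\ge1/2$, and the ratio $(\rho f)(p_{\rm fin},q_T)/\rho(p_{\rm fin},q_T)$ is within $\theta r/5$ of $v_0$.

Since $\theta r\ge2^{-4\ell}$, (15) shows that $b(z)$ was not reset, and that
$$|E_B-b(z)|=O(2^{-5\ell})\le2^{-\ell}.$$

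### Alice's expectation is close to the target

Each of the following holds with probability $1-O(\theta)$:

- $x$ is regular, by (4), flatness and Markov's inequality;
- $\lambda$ is within $1/(2N)$ of $u_3(x)$, by (11);
- $u_1(x)$ is more than $2\ell^{-47}$ from every block boundary, because the grid was randomly shifted.

Suppose all three hold. Then $z=z(u_1(x))$. By (8) there is no wraparound, so $\|\hat\lambda-u_3(x)\|\le1/N$. In particular, $\hat\lambda^+\ge g/4$ and $\hat\lambda^-\le-g/4$.

Since $|b(z)-v_0|/U\le g/4$, equation (12) has a solution. Equations (9) and (12) give
$$|F_{b(z)}(x,q_{\rm fin})|\le U/N\le4^{-\ell}.$$
Also $\rho(x,q_{\rm fin})\ge1-\sqrt\gamma$. By (1), $|E_A-b(z)|\le2^{-\ell}$.

### Proof of Proposition 4

Given the public history, the main-track inputs have law $p_\Lambda\times q_T$. This component has weight $(1-\theta)^2$ in $p_{\rm fin}\times q_{\rm fin}$.

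So, averaged over histories, an expectation in the final state misses $b(z)$ by more than $2^{-\ell}$ with probability $O(\ell^{-2})$. By Markov's inequality, the final state is good with probability at least $1/2$ given acceptance. Together with Lemma 7 and Section 4, this proves Proposition 4. ∎

## 6. Proof of Theorem 1

We return to the true prior. Put $\rho_0=\mu/(p_0\times q_0)$, and first assume $R\ell\le2^\ell$. Let $c$ and $\pi$ be the cost and success probability guaranteed by Proposition 4. Set $\nu=\gamma\pi/\ell$.

**Repetition.** At a state $(p,q)$, the number $m=\rho_0(p,q)$ is the ratio of the true probability of the transcript to its reference probability. If $m<1/\ell$, give up. This has total true probability at most $1/\ell$. Otherwise put $\rho=\rho_0/m\le2^\ell$ and perform one of two kinds of round.

1. If some protocol with at most $c+d+2$ bits has true and reference transcript laws at total variation distance at least $\nu$, run it.
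2. Otherwise run the protocol of Proposition 4, and stop if it ends in a good state.

In each round, the true expected increase of $\ln m$ is the relative entropy of the two transcript laws. This is nonnegative, and in a round of the first kind it is at least $2\nu^2$ by Pinsker's inequality. Since $\ln m$ starts at $0$ and never exceeds $\ell$, the expected number of such rounds is at most $\ell/\nu^2$.

Consider a round of the second kind. At each non-flat outcome, append a message witnessing non-flatness, followed by the sign of the listener's average of $\rho-1$. The two transcript laws of this extended protocol have $L^1$ distance at least $\gamma\Pr_{\rm ref}[\text{non-flat}]$. Hence $\Pr_{\rm ref}[\text{non-flat}]\le2\nu/\gamma\le\pi/2$. The reference probability $\pi'$ of stopping is therefore at least $\pi/2$.

Alternatively, at each good outcome append two bits saying whether each expectation is within $2^{-\ell}$ of the target. Comparing the laws of this extension gives
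$$\Pr_{\rm true}[\text{stop}]\ge\pi'-\nu\ge\pi'/2,\qquad\Pr_{\rm true}[\text{stop and miss}]\le\pi'/\ell+\nu\le2\pi'/\ell.$$
Both extensions are used only in the analysis.

Thus the error probability given stopping is at most $4/\ell$, and the expected number of rounds of the second kind is at most $4/\pi$. Cut off after $\ell(\ell/\nu^2+4/\pi)$ rounds. This yields $(2^{1-\ell},6/\ell)$-agreement with at most $c_0=\mathrm{poly}$ bits, where $c_0$ depends only on $\ell$.

**Removing private coins.** Now assume $R\ell^2\le2^\ell$, and put $\zeta=2^{-2c_0-7\ell}$. If a player's input has reference mass at least $\zeta$, that player announces it. The other then announces $f(x,y)$ to accuracy $2^{-\ell}$. This gives agreement with poly bits.

If the remaining event has true probability at most $1/\ell$, ignore it. Otherwise condition $\mu,p_0,q_0$ on it. The density is now at most $R\ell$, and every reference atom has mass at most $2^\ell\zeta$.

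Take the protocol above for this prior, and fix its coins at random, independently for each possible input. Let $\alpha_\Pi(x)\in\{0,1\}$ indicate that $x$ is consistent with transcript $\Pi$. Let $E_B(y,\Pi)$ be Bob's expectation in the randomized protocol. The sum
$$\sum_xp_0(x)\,\alpha_\Pi(x)\,\rho_0(x,y)\big(f(x,y)-E_B(y,\Pi)\big)$$
has mean zero and variance at most $2^{3\ell}\zeta$.

Summing over the at most $2^{c_0}$ transcripts shows that fixing the coins changes Bob's expectation by at most $2^{c_0}\sqrt{2^{3\ell}\zeta}=4^{-\ell}$ in mean absolute value. The same holds for Alice. Averaged over the fixing, the law of $(x,y,\Pi)$ is unchanged. So some fixing achieves $(O(2^{-\ell}),O(1/\ell))$-agreement.

Taking $\ell=O(\log(2R/\varepsilon)+1/\delta)$ proves Theorem 1. ∎

## 7. Dependence on the failure probability

### Proof of Theorem 2

We compress a long exchange by announcing only where it first leaves a predicted path, a device familiar from protocol compression [4].

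At the start of a round, let $\mu'$ be the public posterior and $m=\mathbb E_{\mu'}f$. Without communicating, the players compute a decreasing sequence of rectangles, starting with $W_0=X\times Y$.

Call $W_i$ *settled* if, under the prior $\mu'|W_i$, both players' expectations are within $\varepsilon/2$ of $m$ with probability at least $1-\delta/2$. The sequence ends when $W_i$ is settled or $\mu'(W_i)\le1/2$.

Otherwise consider four sets of inputs, according to which player's expectation deviates from $m$ by more than $\varepsilon/2$ and in which direction. One of them has conditional mass greater than $\delta/8$. Delete it to obtain $W_{i+1}$. The deleted piece has $\mu'$-mass greater than $\delta/16$, and the mean of $f$ on it differs from $m$ by more than $\varepsilon/2$. The sequence therefore has length $O(1/\delta)$.

Each player announces the step at which their input is deleted, or "never". This costs $O(\log(2/\delta))$ bits. If both say "never", the posterior is exactly $\mu'|W$, where $W$ is the last rectangle. In that case they stop if $W$ is settled.

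There are two kinds of round.

- If $\mu'(W)>1/2$, they stop with probability greater than $1/2$.
- If $\mu'(W)\le1/2$, the announcements identify a deleted piece with probability at least $1/2$. The increment of the public expectation of $f$ then has conditional variance at least $\varepsilon^2/8$.

The public expectation is a martingale in $[0,1]$, so its increments have total variance at most $1/4$. From any posterior, the expected number of remaining rounds is thus at most $2+2/\varepsilon^2$. Each block of $\lceil4+4/\varepsilon^2\rceil$ rounds therefore stops with probability at least $1/2$.

Cut off after $\lceil\log_2(2/\delta)\rceil$ blocks. The cutoff and the error on settled rectangles each contribute at most $\delta/2$. ∎

### Proof of Theorem 3

Let $N=2^n$ and $K=3N+1$. Draw $x,y\in[N]$ independently, giving the value $i$ probability proportional to $K^i$. Let $f(x,y)=\mathbf 1[y>x]$.

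Consider a $c$-bit protocol, conditioning on its public coins if it has any. Write $\alpha_\Pi(x)\beta_\Pi(y)$ for the probability of transcript $\Pi$, with both factors in $[0,1]$. Define
$$S_\Pi=\{i:\alpha_\Pi(i)\beta_\Pi(i)\ge1/N\}.$$

Suppose $i<j$ both lie in $S_\Pi$, the state is $(i,i)$, and the transcript is $\Pi$. Alice's unnormalized posterior weight on $y=j$ is at least $K^j/N$. Her total weight on $y\le i$ is at most
$$\sum_{k\le i}K^k\le\frac{K^j}{K-1}=\frac{K^j}{3N}.$$
Hence $E_A\ge3/4$. Symmetrically, Bob assigns probability at least $3/4$ to $x>i$, so $E_B\le1/4$.

Thus $\Pi$ gives agreement within $\varepsilon<1/2$ at $(i,i)$ for at most one $i\in S_\Pi$. The indices outside $S_\Pi$ contribute at most $1$ to $\sum_i\alpha_\Pi(i)\beta_\Pi(i)$. Summing over the at most $2^c$ transcripts,
$$\sum_{i=1}^N\Pr[\text{agreement}\mid x=y=i]\le2^{c+1}.$$
Zero-error agreement makes the left side equal to $N$. Therefore $c\ge n-1$. ∎

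Every state in this example has probability at least $K^{-2N}$. The same inequality therefore gives a worst-case lower bound of $\Omega(\log\log(1/\delta))$ bits for fixed $\varepsilon<1/2$. So the dependence on $\delta$ in Theorems 1 and 2 cannot be removed entirely.

## References

1. S. Aaronson. The complexity of agreement. STOC 2005. arXiv:cs/0406061.
2. R. Aumann. Agreeing to disagree. *Annals of Statistics* 4, 1976.
3. Y. Babichenko, I. Talgam-Cohen, H. Xu, K. Zabarnyi. Multi-channel Bayesian persuasion. ITCS 2022.
4. B. Barak, M. Braverman, X. Chen, A. Rao. How to compress interactive communication. STOC 2010.
5. M. Bedaywi, S. Emmons, N. Haghtalab, S. Russell. Computationally efficient collaborative communication via regularity-based coarsening. arXiv:2608.05327.
6. A. Bogdanov, Y. Ishai, E. Viola, C. Williamson. Bounded indistinguishability and the complexity of recovering secrets. CRYPTO 2016.
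7. N. Collina, S. Goel, V. Gupta, A. Roth. Tractable agreement protocols. arXiv:2411.19791.
8. R. Cramer, I. Damgård, B. Schoenmakers. Proofs of partial knowledge and simplified design of witness hiding protocols. CRYPTO 1994.
9. R. Frongillo, E. Neyman, B. Waggoner. Agreement implies accuracy for substitutable signals. arXiv:2111.03278.
10. S. Galperti, J. Perego. Belief meddling in social networks: an information-design approach. SSRN 3340090, 2019.
11. J. Geanakoplos, H. Polemarchakis. We can't disagree forever. *Journal of Economic Theory* 28, 1982.
12. R. Impagliazzo, L. Levin, M. Luby. Pseudo-random generation from one-way functions. STOC 1989.
13. Y. Kong, G. Schoenebeck. False consensus, information theory, and prediction markets. arXiv:2206.02993.
14. A. Nayebi. Intrinsic barriers and practical pathways for human-AI alignment: an agreement-based complexity analysis. arXiv:2502.05934.
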